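\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz-cd,stmaryrd,enumitem,booktabs}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Construction}[thm]{Construction}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\A}{\mathbb{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\uSp}{\underline{\mathsf{Sp}}}
\newcommand{\Spc}{\mathsf{Spc}}
\newcommand{\SH}{\mathsf{SH}}
\newcommand{\SHt}{\mathsf{SH}_{\mathsf{top}}}
\newcommand{\SHlc}{\mathsf{SH}_{\mathsf{lc}}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\Sm}{\mathsf{Sm}}
\newcommand{\Mfd}{\mathsf{Mfd}}
\newcommand{\Shv}{\mathsf{Shv}}
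\newcommand{\Span}{\mathsf{Span}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\CMon}{\mathsf{CMon}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\Pic}{\mathsf{Pic}}
\newcommand{\PS}{\mathcal{P}_\Sigma}
\newcommand{\Mtop}{M_{\mathsf{top}}}
\newcommand{\Msh}{M_{\mathsf{sh}}}
\newcommand{\nm}{\mathsf{nm}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\MGL}{\mathsf{MGL}}
\newcommand{\MSL}{\mathsf{MSL}}
\newcommand{\MSp}{\mathsf{MSp}}
\newcommand{\MU}{\mathsf{MU}}
\newcommand{\MO}{\mathsf{MO}}
\DeclareMathOperator*{\colim}{\mathsf{colim}}

\begin{document}

\title{The equivariant Betti realizations of normed motivic Thom spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Betti realization carries the motivic Thom spectrum functor to the genuine equivariant one, compatibly with multiplicative norms. This holds for the real, complex and $C_2$-equivariant realizations, and for actions of arbitrary reductive groups. In particular, $\MGL$, $\MSL$ and $\MSp$ over $\R$ realize to the corresponding Real bordism spectra as normed $C_2$-spectra. The comparison applies to all families of motivic spectra with locally constant realization, which include all families of dualizable objects. For the trivial group and families of compact objects, we prove that local constancy is also necessary. This corrects and strengthens the symmetric monoidal comparison of Bannwart. We also answer a question of Bannwart on the monoidal structure of the source of the motivic Thom spectrum functor.
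\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Thom spectrum of a family of spectra $B\to\Sp^\simeq$ is its colimit. This defines a symmetric monoidal functor $\Mtop$ \cite{ABG}, which turns the $j$-homomorphism and its variants into the $\mathcal E_\infty$-rings $\MO$, $\mathsf{MSO}$ and $\MU$. Genuine equivariant spectra have further multiplicative operations, the norms of Hill, Hopkins and Ravenel \cite{HHR}. For a finite group, the Thom spectrum functor commutes with these as well \cite{HHKWZ,QZ}. In this way Real bordism $\MU_\R$ becomes a normed $C_2$-spectrum, or $C_2$-$\mathcal E_\infty$-ring. Its underlying spectrum is $\MU$, its geometric fixed points are $\MO$, and it has in addition a multiplication $N_e^{C_2}\MU\to\MU_\R$.

In motivic homotopy theory, Bachmann and Hoyois construct norms along finite \'etale maps. They show that the motivic Thom spectrum functor $M$ commutes with them, so that $\MGL$, $\MSL$ and $\MSp$ are normed spectra \cite[\S16]{BH}. They also show that the realization $\SH(\R)\to\Sp^{C_2}$ of \cite{HO} commutes with norms \cite[\S11]{BH}. Thus $\MU_\R$ has two normed structures, one of motivic and one of topological origin.

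The realizations of the underlying cobordism spectra are well known; see for example \cite[Cor.~4.7]{BHo}. The closest earlier work on multiplicative structures is that of Bannwart \cite{Ban}, which compares $M$ and $\Mtop$ as symmetric monoidal functors under the two non-equivariant realizations $r_\R$ and $r_\C$. In this article we compare them as normed functors with values in genuine equivariant spectra, and we determine for which families such a comparison exists.

Let $G$ be a reductive group over $k=\R$ or $\C$, not necessarily connected. We consider three ways to associate with a smooth $G$-scheme $X$ a manifold $\rho X$ with an action of a compact Lie group $\Gamma$.
\begin{center}
\begin{tabular}{ccccc}
\toprule
case & $k$ & $\Gamma$ is maximal compact in & $\rho X$ & norms are taken along\\
\midrule
$(\R)$ & $\R$ & $G(\R)$ & $X(\R)$ & fold maps\\
$(\C)$ & $\C$ & $G(\C)$ & $X(\C)$ & finite \'etale maps\\
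$(\C/\R)$ & $\R$ & $G(\C)\rtimes C_2$ & $X(\C)$ & finite \'etale maps\\
\bottomrule
\end{tabular}
\end{center}
Each case gives a realization $r:\SH^G(k)\to\Sp^\Gamma$. Norms along fold maps are tensor products, so a normed functor is in particular symmetric monoidal. For $G=1$ we obtain $r_\R$, $r_\C$ and the $C_2$-equivariant realization.

A motivic spectrum over $X$ realizes to a sheaf of genuine spectra on $\rho X$. Let $\SHlc(X)\subseteq\SH^G(X)$ consist of the objects for which this sheaf is locally constant. Let $\uSp^\simeq$ be the large $\Gamma$-space whose $K$-fixed points are $(\Sp^K)^\simeq$.

\begin{introthm}[Theorems \ref{thm:sheaf} and \ref{thm:main}]\label{A}
In each of the three cases, and for every reductive $G$, there is a commutative square of normed functors
\[\begin{tikzcd}[column sep=3em]
\PS(\Sm^G_k)_{/\SHlc^\simeq}\ar[r,"\widetilde r"]\ar[d,"M"'] & \Spc^\Gamma_{/\uSp^\simeq}\ar[d,"\Mtop"]\\
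\SH^G(k)\ar[r,"r"'] & \Sp^\Gamma,
\end{tikzcd}\]
in which $\widetilde r$ lifts the unstable realization. The category $\SHlc(X)$ contains all dualizable objects and is closed under colimits. If local systems are replaced by sheaves, the comparison holds for all families of motivic spectra, over every smooth base $G$-scheme.
\end{introthm}

Applied to the $j$-homomorphism, this identifies the realizations of the cobordism spectra. As in \cite{Ban}, the topological spectra carry the multiplicative structures given by the Thom spectrum functor. We do not discuss point-set models.

\begin{introthm}[Theorem \ref{thm:MGL}]\label{B}
The $C_2$-equivariant realization gives equivalences of normed $C_2$-spectra
\[r\MGL\simeq\MU_\R,\qquad r\MSL\simeq\mathsf{MSU}_\R,\qquad r\MSp\simeq\MSp_\R.\]
The analogous equivalences hold in all three cases, for every reductive $G$, and for the periodic variants. For example, the complex realization of $\MGL_G$ is homotopical equivariant bordism $\MU_\Gamma$, as a normed $\Gamma$-spectrum.
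\end{introthm}

The comparison in \cite[Thm.~1]{Ban} is stated for all families of compact motivic spectra. It does not hold in that generality, and the hypothesis of Theorem \ref{A} is exactly what is needed.

\begin{introthm}[Proposition \ref{prop:counter} and Theorem \ref{thm:sharp}]\label{Cc}
Let $G=1$, and let $A\subseteq\SH^{\omega,\simeq}$ be a subpresheaf. In each of the three cases, a lift $\widetilde r$ of the unstable realization to families with values in $A$, satisfying $\Mtop\circ\widetilde r\simeq r\circ M$, exists if and only if $A\subseteq\SHlc^\simeq$. For $A=\SH^{\omega,\simeq}$ and $r=r_\R$ or $r_\C$, no functor $\widetilde r$ preserving the monoidal unit satisfies this equation.
\end{introthm}

The argument of \cite[Prop.~3.8, Step~2]{Ban} requires realization to send pullbacks along smooth maps to homotopy pullbacks. This fails for $\{0\}\times_{\A^1}\mathbb G_m=\emptyset$. Our proof is independent of that step, and Theorem \ref{B} recovers all six equivalences of $\mathcal E_\infty$-rings in \cite[Thm.~2]{Ban}. We also prove, as conjectured in \cite[Question~2.25]{Ban}, that the two natural symmetric monoidal structures on the source of $M$ agree (Proposition \ref{prop:question}).

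To prove Theorem \ref{A}, we carry out the construction of $\SH$ and its norms for $\Gamma$-manifolds. The resulting theory satisfies smooth base change, so it receives a realization over every base. The Thom spectrum functors are left adjoints, and they can be compared by comparing their right adjoints. A computation of stalks then shows that dualizable sheaves are locally constant, and that locally constant sheaves are parametrized genuine spectra.

Several ingredients come from earlier work. Realizing relative motives in sheaves is due to Ayoub \cite{Ayo}. Genuine sheaves of spectra, and their identification with $\Sp^\Gamma$ over a point, are due to Cnossen \cite[Part~II]{Cno}. Our construction of norms follows \cite{BH}, which was extended to stacks in \cite{Bac}. An equivariant complex realization for abelian groups appears in \cite[App.~A]{AP}, and symmetric monoidal Thom spectrum functors for compact Lie groups appear in \cite{BL}. Kaminski \cite[\S2.2]{Kam} uses the description of $M$ as a left adjoint to make it symmetric monoidal for the slice monoidal structure.

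\medskip
\textbf{Organization of the article.} Section \ref{s1} contains the categorical tools. Section \ref{s2} constructs the motivic and topological normed categories and their Thom spectrum functors. Theorems \ref{A} and \ref{B} are proved in Section \ref{s3}, and Theorem \ref{Cc} in Section \ref{s4}. An index of notation follows.

\medskip
\textbf{Conventions and prerequisites}
\begin{itemize}[leftmargin=*]
\item Categories are $\infty$-categories, as in \cite{HTT,HA}. We write $\PS$ for presheaves of spaces that send finite coproducts to products.
\item If $A$ is such a presheaf with values in large spaces, $\PS(\calC)_{/A}$ is the category of small presheaves with a map to $A$. It is the free completion of $\calC_{/A}$ under small sifted colimits. The same convention applies to large $\Gamma$-spaces.
\item Smooth $k$-schemes are quasi-projective. By Zariski descent, this changes neither $\SH$ nor the Thom spectra.
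\item Manifolds are smooth, Hausdorff, second countable and of bounded dimension. Finite coverings have bounded degree. Maps, bundles and open subsets are equivariant.
\end{itemize}

\section{Some preliminaries on normed \texorpdfstring{$\infty$}{infinity}-categories}\label{s1}

Norms preserve sifted colimits, but not all colimits. We first record how such functors interact with localization and stabilization, and then turn to slice categories.

\subsection{Localization and inversion of objects}

The first lemma is a variant of \cite[Lem.~2.10]{BH}.

\begin{Lemma}\label{lem:sat}
Let $\calD$ be a cocomplete category, generated under sifted colimits by a class of objects $\calD_0$. Let $W$ be a class of maps such that $f\amalg\mathsf{id}_d\in W$ for $f\in W$ and $d\in\calD_0$. If a functor $\Phi$ on $\calD$ preserves sifted colimits and inverts $W$, it inverts the strongly saturated class generated by $W$.
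\end{Lemma}
\begin{proof}
Let $W'$ be the class of maps $f$ such that $\Phi(f\amalg\mathsf{id}_d)$ is invertible for all $d\in\calD$. It contains $W$ and the equivalences, and satisfies two-out-of-three. It is closed under sifted colimits and finite coproducts in $\Fun(\Delta^1,\calD)$, hence under all colimits. A cobase change of $f$ is a pushout of $f$ and two identities. So $W'$ is strongly saturated. Now take $d=\emptyset$.
\end{proof}

Let $\calD$ be presentably symmetric monoidal. Let $\mathcal S$ be a set of objects, closed under finite tensor products, such that the cyclic permutation of $s^{\otimes3}$ is homotopic to the identity for all $s\in\mathcal S$. The presentable inversion $\Sigma^\infty:\calD\to\calD[\mathcal S^{-1}]$ is then a category of spectrum objects \cite{Rob}. In particular, each of its objects is a filtered colimit of objects $s^{-1}\otimes\Sigma^\infty d$.

\begin{Lemma}\label{lem:inv}
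Consider symmetric monoidal categories with sifted colimits preserved by the tensor product, and symmetric monoidal functors preserving sifted colimits. Among these, $\Sigma^\infty$ is the initial functor out of $\calD$ that inverts the objects of $\mathcal S$.
\end{Lemma}
\begin{proof}
If $\calD$ is compactly generated and its compact objects form a symmetric monoidal subcategory containing $\mathcal S$, this is \cite[Lem.~4.1]{BH}. In general, choose $\kappa$ such that $\calD$ is $\kappa$-compactly generated and $\calD^\kappa$ is a symmetric monoidal subcategory containing $\mathcal S$. The known case applies to $\calD'=\mathsf{Ind}(\calD^\kappa)$, and $L:\calD'\to\calD$ is a symmetric monoidal localization.

The category $\calD[\mathcal S^{-1}]$ is the localization of $\calD'[\mathcal S^{-1}]$ generated by the maps $s^{-1}\otimes\Sigma^\infty f$ with $Lf$ invertible. These maps satisfy the hypothesis of Lemma \ref{lem:sat}, because
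\[(s^{-1}\otimes\Sigma^\infty f)\amalg(t^{-1}\otimes\Sigma^\infty d)\simeq(s\otimes t)^{-1}\otimes\Sigma^\infty\big((t\otimes f)\amalg(s\otimes d)\big).\]
Suppose that $\Phi$ is a functor out of $\calD$ as in the statement. Then $\Phi L$ extends uniquely to $\calD'[\mathcal S^{-1}]$. The extension inverts the above maps, so by Lemma \ref{lem:sat} it factors uniquely through $\calD[\mathcal S^{-1}]$.
\end{proof}

\subsection{Normed slice categories and colimit functors}

\begin{Def}
A \emph{geometry} is an essentially small extensive $1$-category $\calC$ with a final object $*$, a class of \emph{smooth} maps, and a subclass $\nm$. Both classes must contain the fold maps and be stable under composition, finite coproducts and base change, which is required to exist. All maps to $*$ must be smooth. Finally, for $p:Y\to X$ in $\nm$ and $U\to Y$ smooth, the Weil restriction $R_pU$ must exist and be smooth over $X$. A \emph{morphism of geometries} is a functor preserving all of this structure.

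Write $\Sm_X$ for the category of smooth objects over $X$, and $\Span=\Span(\calC,\mathsf{all},\nm)$. A \emph{normed category} is a functor $\calF$ from $\Span$ to possibly large categories that preserves finite products. Its operations are written $f^*$ and $p_\otimes$. A \emph{normed functor} is a natural transformation, and a \emph{normed presheaf} is a normed category with values in spaces.

Let $\calC_0\subseteq\calC$ consist of the objects $T$ with $T\to *$ in $\nm$. A \emph{normed algebra} in $\calF$ is a section of the associated coCartesian fibration over $\Span(\calC_0)$ that is coCartesian over backward maps.
\end{Def}

\begin{Construction}[{\cite[\S16.3]{BH}}]\label{con:slice}
Let $\mathcal A\subseteq\Fun(\Delta^1,\Span)$ be the full subcategory of spans $X\leftarrow U=U$ with $U\to X$ smooth. Let $s,t:\mathcal A\to\Span$ be the source and target. By the universal property of Weil restriction, $s$ is a coCartesian fibration, classified by $X\mapsto\Sm_X^\op$ with the operations $f^*$ and $R_p$.

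Let $\calF$ be a normed category, with Cartesian fibration $\calE\to\Span^\op$. The composite $t^*\calE\to\mathcal A^\op\to\Span^\op$, whose second map is $s^\op$, is a Cartesian fibration. It defines a normed category $X\mapsto(\Sm_X)_{\sslash\calF}$. Its objects are pairs $(U,E)$ with $U\in\Sm_X$ and $E\in\calF(U)$. A map $(U,E)\to(U',E')$ consists of $f:U\to U'$ and $E\to f^*E'$. The norm along $p:Y\to X$ is
\[p_\otimes(U,E)=(R_pU,q_\otimes e^*E),\qquad\text{where}\quad U\xleftarrow{\ e\ }R_pU\times_XY\xrightarrow{\ q\ }R_pU.\]
The identity spans give a coCartesian section $\delta$ of $s$ with $t\delta=\mathsf{id}$. It induces a normed functor $\iota:\calF(X)\to(\Sm_X)_{\sslash\calF}$, given by $E\mapsto(X,E)$.

For a normed presheaf $A$, we have $(\Sm_X)_{\sslash A}=(\Sm_X)_{/A}$. Adjoining sifted colimits gives a normed category $X\mapsto\PS(\Sm_X)_{/A}$, functorially in $A$.
\end{Construction}

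We call $\calF$ \emph{distributive} if the following hold.
\begin{enumerate}[label=(\alph*)]
\item Each $\calF(X)$ has sifted colimits, and all $f^*$ and $p_\otimes$ preserve them.
\item For $u$ smooth, $u^*$ has a left adjoint $u_\sharp$, which commutes with base change.
\item For $p:Y\to X$ in $\nm$ and $u:U\to Y$ smooth, the canonical map $(R_pu)_\sharp q_\otimes e^*\to p_\otimes u_\sharp$ is an equivalence.
\end{enumerate}
In this case $\iota$ has the fiberwise left adjoint $(u:U\to X,E)\mapsto u_\sharp E$. By \cite[Prop.~7.3.2.6]{HA}, it has a left adjoint $M_\calF$ relative to $\Span^\op$. Conditions (b) and (c) say that $M_\calF$ preserves Cartesian edges, so it is a normed functor. Restricting to $\calF^\simeq$ and extending by sifted colimits gives the normed \emph{colimit functor}
\[M_\calF:\PS(\Sm_X)_{/\calF^\simeq}\longrightarrow\calF(X).\]

This is the functor of \cite[\S16.3]{BH} and \cite[Thm.~2.21]{Ban}. There it is defined as the composite of the relative left adjoint of $\phi:s^*\calE\to t^*\calE$ with the projection $s^*\calE\to\calE$. That projection is relatively left adjoint to the section given by $\delta$, and $\phi$ composed with this section is $\iota$.

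\begin{Prop}\label{prop:nat}
Let $\rho:\calC\to\calC'$ be a morphism of geometries, and let $\calF$ and $\calF'$ be distributive normed categories on them. Let $\alpha:\calF\to\calF'\circ\rho$ be a normed functor preserving sifted colimits, such that $(\rho u)_\sharp\alpha\to\alpha u_\sharp$ is an equivalence for all smooth $u$. Then $(U,E)\mapsto(\rho U,\alpha E)$ extends to a normed functor
\[\widetilde\alpha:\PS(\Sm_X)_{/\calF^\simeq}\longrightarrow\PS(\Sm_{\rho X})_{/\calF'^\simeq},\]
and $M_{\calF'}\circ\widetilde\alpha\simeq\alpha\circ M_\calF$ as normed functors.
\end{Prop}
\begin{proof}
The functor $\mathcal A\to\mathcal A'$ induced by $\rho$ commutes with $s$, $t$ and $\delta$. It preserves $s$-coCartesian edges, since $\rho$ preserves smooth base change and Weil restriction. Together with $\alpha$, it gives a normed functor $\widetilde\alpha:(\Sm_X)_{\sslash\calF}\to(\Sm_{\rho X})_{\sslash\calF'}$ with $\widetilde\alpha\iota\simeq\iota'\alpha$. The mate of this equivalence is a transformation $M_{\calF'}\widetilde\alpha\to\alpha M_\calF$ of functors over $\Span^\op$. Its components are the equivalences $(\rho u)_\sharp\alpha E\to\alpha u_\sharp E$. It is therefore an equivalence between maps of Cartesian fibrations. Restrict to $\calF^\simeq$ and extend by sifted colimits.
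\end{proof}

If all fibers of a coCartesian fibration have final objects, these form a section, which is final among all sections (the dual of \cite[Prop.~2.4.4.9]{HTT}).

\begin{Construction}\label{con:alg}
Let $B$ be a small normed presheaf. The final section of $T\mapsto\PS(\Sm_T)_{/B}$ over $\Span(\calC_0)$ is a normed algebra, because pullback along a map in $\calC_0$ is restriction of presheaves. For a normed map $\xi:B\to\calF^\simeq$, its image under $\xi$ and $M_\calF$ is a normed algebra $M_\calF(\xi)$ in $\calF$. Compare \cite[Prop.~16.17]{BH}.
\end{Construction}

Final sections also settle \cite[Question~2.25]{Ban}, which is the case $\calC=\Sm_S$ of the next statement.

\begin{Prop}\label{prop:question}
Suppose that $\nm$ consists of the finite coproducts of fold maps, so that small normed presheaves are the objects $A\in\CMon(\PS(\calC))$. The symmetric monoidal structure on $\PS(\calC)_{/A}$ from Construction \ref{con:slice} is equivalent, naturally in $A$, to the slice monoidal structure of \cite[Thm.~2.2.2.4]{HA}.
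\end{Prop}
\begin{proof}
Put $\mathcal X=\PS(\calC)$, and let $\mathcal Y_A$ be $\mathcal X_{/A}$ with the first structure. The structure on $\mathcal Y_*=\mathcal X$ is Cartesian. Indeed, its unit is final, and the resulting map from the tensor product to the product is an equivalence on representables, hence in general by sifted colimits. So the right fibration $\pi:\mathcal Y_A\to\mathcal X^\times$ is symmetric monoidal.

The final section over $\mathsf{Fin}_*$ is a commutative algebra $e_A$ in $\mathcal Y_A$. Give the following slices their slice monoidal structures. Then both functors in
\[\mathcal Y_A\longleftarrow(\mathcal Y_A)_{/e_A}\longrightarrow\mathcal X_{/\pi e_A}\]
are symmetric monoidal. The first is an equivalence because $e_A$ is final, and the second because $\pi$ is a right fibration. It remains to identify the commutative monoid $\pi e_A$ with $A$.

Taking the final section over $\CMon(\mathcal X)\times\mathsf{Fin}_*$ makes $A\mapsto\pi e_A$ an endofunctor $\Psi$ of $\CMon(\mathcal X)$. The underlying presheaf of $\Psi(A)$ classifies the right fibration $\calC_{/A}\to\calC$. Hence $\Psi$ commutes with the forgetful functor to $\mathcal X$, and in particular it preserves finite products. For any semiadditive $\calD$, the forgetful functor
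\[\Fun^\times(\calD,\CMon(\mathcal X))\longrightarrow\Fun^\times(\calD,\mathcal X)\]
between categories of product-preserving functors is an equivalence \cite[Cor.~2.5]{GGN}. Taking $\calD=\CMon(\mathcal X)$ gives $\Psi\simeq\mathsf{id}$.
\end{proof}

\section{Motivic and topological normed Thom spectra}\label{s2}

We now construct the normed categories to be compared. We treat schemes and manifolds together, so that realization will be an instance of functoriality.

\subsection{Norms on motivic spectra and on genuine sheaves of spectra}

We use two geometries, each with a topology.
\begin{itemize}[leftmargin=*]
\item In the category $\Sm^G_k$ of smooth $G$-schemes, smooth maps are the usual ones and $\nm$ is the class of finite \'etale maps. The topology is the equivariant Nisnevich topology. Its covers are the finite \'etale families whose coproduct has equivariant sections over the strata of some finite invariant stratification \cite[\S2]{HKO}. Here ``finite'' refers to the number of maps in the family.
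\item In the category $\Mfd_\Gamma$ of $\Gamma$-manifolds, the smooth maps are the submersions and $\nm$ is the class of finite coverings. The Weil restriction has fibers $(R_pU)_x=\prod_{p(y)=x}U_y$. The topology is that of invariant open covers. By the slice theorem, a local diffeomorphism is a cover as soon as every point has a preimage with the same stabilizer.
\end{itemize}
In either geometry we may also shrink $\nm$ to the coproducts of fold maps.

Let $\Spc(X)\subseteq\Shv(\Sm_X)$ consist of the sheaves that invert affine bundles, that is, torsors under vector bundles. For manifolds, affine bundles have sections, so it is equivalent to invert the projections $U\times\R\to U$. For a vector bundle $V$ on $X$, let $S^V=V/(V\smallsetminus0)$. Define $\SH(X)$ by inverting in $\Spc(X)_*$ the spheres of the finite-dimensional representations of the group. For schemes this is the category $\SH^G(X)$ of \cite{Hoy}. For a manifold $N$ we write $\SHt(N)$; compare \cite{Cno}.

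The following formal properties are proved for schemes in \cite{Hoy}, and the proofs apply to manifolds. For $u$ smooth, $u^*$ has a left adjoint $u_\sharp$ satisfying base change and the projection formula. This is checked on representables, and it passes to $\SH(X)=\Spc(X)\otimes_{\Spc(*)}\SH(*)$. These two formulas imply that $\SH$ is a sheaf of categories and that pullback along an affine bundle is fully faithful. The objects $S^{-V}\otimes\Sigma^\infty_+U$, with $V$ a representation and $U\in\Sm_X$, generate $\SH(X)$ under sifted colimits.

The sphere of every vector bundle is invertible in $\SH(X)$. For schemes, see \cite[Cor.~6.7]{Hoy}. For manifolds, invertibility is local, and near an orbit every vector bundle is a summand of the bundle given by a representation.

\begin{thm}\label{thm:norms}
In both geometries, $\Shv(\Sm_X)_*$, $\Spc(X)$, $\Spc(X)_*$ and $\SH(X)$ are normed categories, with norms extending Weil restriction. The normed category $\SH$ is distributive.
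\end{thm}
\begin{proof}
Fix $p:Y\to X$ in $\nm$.

\textbf{Step 1:} \emph{Norms on presheaves.} The normed category $\Sm_X$ gives a normed category $\PS(\Sm_X)$. Its norm is $p_*F(W)=F(W\times_XY)$, since $p_*$ preserves sifted colimits and extends $R_p$. Let $\Sm_{X+}$ be the category of objects $U_+$ and pointed maps, which are the maps defined on a summand. Pullback and Weil restriction preserve summand inclusions and base change along them, so $\Sm_{X+}$ is a normed category. Hence so is $\PS(\Sm_X)_*\simeq\PS(\Sm_{X+})$ \cite[Lem.~2.1]{BH}, and $p_\otimes(F_+)\simeq(p_*F)_+$.

\textbf{Step 2:} \emph{Norms descend to the localizations.} We first claim that if $R$ is a covering sieve of $Y$, closed under finite coproducts, then $p_*R$ is a covering sieve of $X$.

For manifolds, the preimage of an orbit $O\subseteq X$ is a finite union of orbits. These have disjoint neighborhoods belonging to $R$. Their union belongs to $R$, and it contains the preimage of a neighborhood of $O$ because $p$ is closed.

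For schemes, $R$ contains a cover consisting of a single map $U\to Y$. The \'etale map $R_pU\to X$ belongs to $p_*R$, and we show that it is a cover. Let $Z\subseteq X$ be a reduced invariant closed subscheme. Then $U$ has an equivariant section over a dense invariant open subset of $p^{-1}(Z)$. This subset contains the preimage of a dense invariant open subset of $Z$, over which $R_pU$ therefore has a section. Noetherian induction proves the claim.

Now let $R\subseteq U$ be such a sieve on any $U\in\Sm_Y$. Applying the claim to $R_pU\times_XY\to R_pU$ shows that the monomorphism $p_*R\to R_pU$ is a covering sieve. Moreover, $R_p$ preserves affine bundles. Both classes of maps are stable under coproducts with identities of representables. By Lemma \ref{lem:sat}, the unpointed and pointed norms preserve the equivalences for both localizations. So do the functors $f^*$. The localizations therefore inherit normed structures.

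\textbf{Step 3:} \emph{For a vector bundle $V$ on $Y$, the map of sheaves $(R_pV)_+=p_\otimes(V_+)\to p_\otimes S^V$ identifies its target with $S^{R_pV}$.} Call an object connected if it is nonempty and not a nontrivial coproduct. Sheaves are determined by their values on connected objects. Let $W$ be connected, and let $W_1,\dots,W_d$ be the connected summands of $W\times_XY$. For $F\in\PS(\Sm_Y)_*$ we have
\[(p_\otimes F)(W)\simeq F(W_1)\wedge\dots\wedge F(W_d),\]
because both sides preserve sifted colimits and agree on $\Sm_{Y+}$. So on connected objects, $p_\otimes S^V$ is the quotient $R_pV/D$. Here $D(W)$ consists of the sections of $V$ over $W\times_XY$ that vanish nowhere on some summand surjecting onto $W$.

It remains to see that the sieve $D$ covers $R_pV\smallsetminus0$. Let $Q\to R_pV\smallsetminus0$ be the \'etale map whose fiber over a section $w$ consists of the nonempty subsets of the support of $w$. It belongs to $D$. Over each stratum on which the support has constant cardinality, the full support is an equivariant section of $Q$. So $Q$ is a cover.

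\textbf{Step 4:} \emph{Stabilization.} The category $\SH(X)$ is also obtained by inverting the spheres of all vector bundles on $X$. These satisfy the cyclic permutation condition, since a cyclic permutation in $SL_3(\mathbb Z)$ is a product of elementary matrices. They are preserved by $f^*$, and by $p_\otimes$ according to Step 3. By the universal property in Lemma \ref{lem:inv}, the functors $\Spc(X)_*\to\SH(X)$ assemble into a normed functor to a normed category satisfying (a).

\textbf{Step 5:} \emph{Distributivity.} Only (c) remains. Both sides of $(R_pu)_\sharp q_\otimes e^*E\to p_\otimes u_\sharp E$ preserve sifted colimits in $E$. By the projection formula, tensoring $E$ with $S^{-V}$ tensors this map with $p_\otimes S^{-V}$. So we may assume $E=\Sigma^\infty_+U'$. The map is then induced by the isomorphism $R_q(e^*U')\cong R_pU'$.
\end{proof}

We write $M$ for the colimit functor of the motivic theory, and $\Msh$ for that of $\SHt$. For $G=1$, the normed category $\SH$ and the normed functor $M$ are those of \cite{BH}.

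\subsection{Stalks and locally constant sheaves}

Let $\Pi N\in\Spc^\Gamma$ be the equivariant homotopy type of a $\Gamma$-manifold $N$. The colimit-preserving extension of $\Pi$ to presheaves inverts affine bundles and covering sieves, as one checks on fixed points \cite[Thm.~A.3.1]{HA}. So it factors through $\Spc(*)$. Part (i) of the next lemma is due to Cnossen \cite{Cno}; here it comes out of the proof of (ii).

\begin{Lemma}\label{lem:stalk}
\begin{enumerate}[label=(\roman*)]
\item The functor $\Pi:\Spc(*)\to\Spc^\Gamma$ is an equivalence. Consequently $\SHt(\Gamma/K)\simeq\Sp^K$.
\item Let $i:O\to N$ be the inclusion of an orbit, and let $\pi_U:U\to O$ run through its tubular neighborhoods of decreasing radius. For $F\in\Spc(N)$ and $E\in\SHt(N)$, the canonical maps
\[\colim_U\,(\pi_U)_*(F|_U)\to i^*F,\qquad\colim_U\,\Map(\one,E|_U)\to\Map(\one,i^*E)\]
are equivalences.
\item The functors $x^*$, for all maps $x:\Gamma/K\to N$, are jointly conservative on $\Spc(N)$ and on $\SHt(N)$.
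\end{enumerate}
\end{Lemma}
\begin{proof}
\textbf{Step 1:} \emph{A formula for the fiber at a fixed point.} Let $W$ be a representation of $\Gamma$, with origin $i:*\to W$, and let $K\subseteq\Gamma$ be closed. For a presheaf $F$ on $\Sm_W$, put
\[\gamma_K(F)=\Big|[n]\mapsto\colim_{\varepsilon,\,C}F(W_\varepsilon\times\Gamma/K\times C)\Big|.\]
Here $W_\varepsilon$ is the open ball of radius $\varepsilon$, and $C$ runs through the convex open neighborhoods of $\Delta^n$ in its affine span. The functor $\Pi i^*$ has a right adjoint, sending $Z$ to $N\mapsto\Map(\Pi N_0,Z)$, where $N_0$ is the fiber over $0$. The value of $\gamma_K$ on this presheaf is $Z^K$. So the unit gives a natural map
\begin{equation}\label{eq:gamma}\gamma_K(F)\longrightarrow(\Pi i^*F)^K.\end{equation}

We claim that it is an equivalence. Both sides preserve colimits, so let $F$ be represented by a submersion $f:N\to W$. An $n$-simplex of $\gamma_K(N)$ is a germ, along $0\times\Gamma/K\times\Delta^n$, of a map to $N$ over $W$. Such germs only depend on a neighborhood of $N_0$. Let $\tau$ be the retraction of a tubular neighborhood of $N_0$. Then $(f,\tau)$ identifies a neighborhood of $N_0$ in $N$ with a neighborhood of $N_0$ in $W\times N_0$. So we may assume $N=W\times N_0$.

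The simplices are now germs of equivariant maps $g(w,a,t)$ with values in $N_0$. A map $\sigma:[n]\to[1]$ defines an affine function $\sigma(t)$, and $(g,\sigma)\mapsto g(\sigma(t)w,a,t)$ is a simplicial homotopy. It retracts $\gamma_K(N)$ onto the germs that are independent of $w$. These are the germs of smooth simplices in $N_0^K$. By smooth approximation, they form a simplicial set equivalent to the singular complex of $N_0^K$. This proves the claim.

For $F\in\Spc(W)$, the simplicial object defining $\gamma_K(F)$ is constant. Thus \eqref{eq:gamma} becomes
\begin{equation}\label{eq:stalk}\colim_\varepsilon F(W_\varepsilon\times\Gamma/K)\simeq(\Pi i^*F)^K.\end{equation}

\textbf{Step 2:} \emph{Proof of (i).} The space $N/\Gamma$ is metrizable of finite covering dimension. So equivalences of sheaves on it are detected on stalks \cite[Thm.~7.2.3.6, Cor.~7.2.1.12]{HTT}. Tubular neighborhoods are vector bundles over orbits. We deduce:
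\begin{equation}\label{eq:detect}
\text{a map of homotopy invariant sheaves on $\Mfd_\Gamma$ is an equivalence if it is one on orbits.}
\end{equation}
This also holds for sheaves of large spaces, and hence for sheaves of categories. By \eqref{eq:stalk} for $W=0$, the unit of the adjunction between $\Pi$ and its right adjoint is an equivalence on orbits. So it is an equivalence, and the triangle identity shows that the counit is an equivalence on all fixed points.

Manifolds over $\Gamma/K$ are equivalent to $K$-manifolds, and every $K$-representation is a summand of a $\Gamma$-representation. Thus $\SHt(\Gamma/K)$ is obtained from $\Spc^K_*$ by inverting the representation spheres. This is $\Sp^K$ \cite[App.~C]{GM}.

\textbf{Step 3:} \emph{Proof of (ii) and (iii).} By the slice theorem, we may pass to the stabilizer and assume that $O$ is the origin of a representation. The first formula is then \eqref{eq:stalk}. It shows that $i^*$ commutes with $\Omega^V$ on pointed objects, since restriction, $(\pi_U)_*$ and filtered colimits of $\Gamma$-spaces do. Hence $i^*$ is computed levelwise on spectrum objects, which gives the second formula.

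For (iii), let $u:N'\to N$ be a submersion. An object $F\in\Spc(N)$ restricts to a sheaf on $N'/\Gamma$. By (ii), its stalk at an orbit $i:O\to N'$ is $((ui)^*F)(O)$. So a map inverted by all $x^*$ is an equivalence on every $N'$. For spectra, apply this to each level.
\end{proof}

\begin{Def}
An object $E\in\SHt(N)$ is \emph{locally constant} if, for every orbit $O=\Gamma/K$ and every map $h:O\times\R\to N$, the object $h^*E$ is pulled back from $O$. These objects form a full subcategory $\Loc(N)$.
\end{Def}

For a $\Gamma$-space $B$, let $\uSp(B)=\Spc^\Gamma_{/B}\otimes_{\Spc^\Gamma}\Sp^\Gamma$ be the category of genuine spectra parametrized by $B$. The functor $\uSp$ sends colimits to limits, so $\uSp^\simeq$ is a large $\Gamma$-space.

\begin{thm}\label{thm:loc}
The subcategories $\Loc(N)\subseteq\SHt(N)$ are closed under colimits, pullbacks and norms, and contain all dualizable objects. They form a homotopy invariant sheaf, and there is a natural symmetric monoidal equivalence $\uSp(\Pi N)\simeq\Loc(N)$.
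\end{thm}
\begin{proof}
Write $\mathsf{pr}$ for a projection with fiber $\R$. The functor $\mathsf{pr}^*$ is fully faithful and preserves colimits.

\textbf{Step 1:} \emph{Closure properties.} Closure under colimits and pullbacks is immediate. A finite covering of $O\times\R$ has the form $O'\times\R$, with $O'$ a finite union of orbits. Norms commute with base change, so they preserve local constancy.

\textbf{Step 2:} \emph{$\Loc$ is a homotopy invariant sheaf.} Let $E\in\Loc(N\times\R)$. By smooth base change, the unit $E\to\mathsf{pr}^*\mathsf{pr}_\sharp E$ is an equivalence over $O\times\R$, for every map $O\to N$ from an orbit. It is thus an equivalence by Lemma \ref{lem:stalk}(iii). This proves homotopy invariance.

For the sheaf property, it suffices to show that an object on $O\times\R$ is pulled back from $O$ if this is true locally on $\R$. Refine the given cover of $\R$ to intervals $I_n$, $n\in\mathbb Z$, of which only consecutive ones meet. By descent, the objects that are pulled back from $O$ on each $O\times I_n$ form the limit of the constant diagram $\SHt(O)$ over an infinite zigzag. The zigzag is weakly contractible, so this limit is $\SHt(O)$.

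\textbf{Step 3:} \emph{Dualizable objects.} It suffices to consider a dualizable $E$ on $O\times\R$. Let $i$ be the inclusion of $O\times\{t\}$, and put $E'=\mathsf{pr}^*i^*E$. For $E_1,E_2\in\{E,E'\}$, Lemma \ref{lem:stalk}(ii) applied to $E_1^\vee\otimes E_2$ gives
\[\colim_{I\ni t}\Map(E_1|_{O\times I},E_2|_{O\times I})\simeq\Map(i^*E_1,i^*E_2).\]
So the equivalence $i^*E\simeq i^*E'$ and its inverse extend to a neighborhood of $t$, and the extensions are mutually inverse on a smaller one. By Step 2, $E$ is pulled back from $O$.

\textbf{Step 4:} \emph{Parametrized spectra.} Define $\theta_N:\Spc^\Gamma_{/\Pi N}\to\Spc(N)$ by $\theta_N(Z)(U)=\Map_{\Pi N}(\Pi U,Z)$. It preserves products, and it is an equivalence for orbits by Lemma \ref{lem:stalk}(i). Restriction of sections makes $\theta$ a lax natural transformation, with comparison maps $f^*\theta\to\theta f^*$.

These maps are equivalences for submersions by definition, and for inclusions of orbits by Lemma \ref{lem:stalk}(ii). So they are equivalences for all maps out of orbits, and then for all $f$ by Lemma \ref{lem:stalk}(iii). The same lemma now shows that $\theta_N$ preserves colimits.

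Tensoring with $\Sp^\Gamma$ gives a natural symmetric monoidal functor $\uSp(\Pi N)\to\SHt(N)$, which is an equivalence for orbits. It lands in $\Loc(N)$, since its source is homotopy invariant. By Step 2 and \eqref{eq:detect}, it is an equivalence onto $\Loc(N)$.
\end{proof}

\subsection{The normed topological Thom spectrum functor}

Restricted to finite $\Gamma$-sets $T$, the normed category $\SHt$ gives norms on $\uSp(T)$. We call its normed algebras \emph{normed $\Gamma$-spectra}. For finite $\Gamma$, these are the Hill--Hopkins--Ravenel norms as constructed in \cite[\S9]{BH}. Indeed, that construction applies Steps 1 and 4 of Theorem \ref{thm:norms} to the normed subcategory of finite $\Gamma$-sets in $\Sm_T$. The inclusion induces a normed functor, which is an equivalence by Lemma \ref{lem:stalk}(i).

\begin{Prop}\label{prop:Mtop}
Over finite $\Gamma$-sets $T$, the restriction of $\Msh$ to locally constant families factors into normed functors
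\[\PS(\Sm_T)_{/\Loc^\simeq}\xrightarrow{\ \Pi\ }(\Spc^\Gamma_{/T})_{/\uSp^\simeq}\xrightarrow{\ \Mtop\ }\uSp(T).\]
The functor $\Mtop$ sends $(u:B\to T,\ \xi\in\uSp(B))$ to the parametrized colimit $u_\sharp\xi$.

Suppose that $\Gamma$ is finite, and let $P\subseteq\uSp^\simeq$ be a small subspace closed under pullbacks and norms, such as $\Pic$. Over $P$, the normed functor $\Mtop$ is the $\Gamma$-colimit-preserving extension of $P\to\uSp$ to the Day convolution. It is thus the functor of \cite{HHKWZ}, and for $\Gamma=1$ that of \cite{ABG}.
\end{Prop}

For infinite $\Gamma$, we take the first part as the definition of the normed structure on $\Mtop$.

\begin{proof}
By Theorem \ref{thm:loc}, a map from $F\in\PS(\Sm_T)$ to $\Loc^\simeq$ is the same as an object $\xi\in\uSp(\Pi F)$. By Lemma \ref{lem:stalk}(i), the first functor is therefore the localization at those maps whose underlying map becomes invertible in $\Spc(T)$. Forgetting $\xi$ is a normed functor, so pullbacks and norms preserve these maps by Theorem \ref{thm:norms}. Hence the localization inherits a normed structure.

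For $E\in\uSp(T)$ we compute
\[\Map(\Msh(F,\xi),E)\simeq\lim_{N\to F}\Map_{\Loc(N)}(\xi|_N,E|_N)\simeq\Map_{\uSp(\Pi F)}(\xi,u^*E).\]
So $\Msh(F,\xi)\simeq u_\sharp\xi$. In particular $\Msh$ inverts the above maps, and it descends uniquely to a normed functor.

Let $\Gamma$ be finite. The $\Gamma$-category $T\mapsto(\Spc^\Gamma_{/T})_{/P}$ is that of presheaves on $P$, and its Yoneda embedding is the normed functor $\iota$. The counit identifies $\Mtop\circ\iota$ with the inclusion of $P$, as a normed functor. The forgetful functor to $\Spc^\Gamma_{/T}$ is normed, conservative and preserves $\Gamma$-colimits. The norms $p_*$ of $\Gamma$-spaces distribute over $\Gamma$-colimits, so the same holds in the slice.

By the universal property of Day convolution \cite[\S6]{NS}, a normed functor from $P$ to a $\Gamma$-cocomplete category whose norms distribute over $\Gamma$-colimits extends uniquely to a $\Gamma$-colimit-preserving normed functor on presheaves. The extension of $\iota$ is an equivalence, so our structure is Day convolution. Uniqueness then identifies $\Mtop$.
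\end{proof}

\section{Equivariant realizations of motivic Thom spectra}\label{s3}

Fix one of the three cases of the introduction. In case $(\R)$, the class $\nm$ of $\Sm^G_k$ consists of the coproducts of fold maps. In the other two cases, $\rho$ identifies finite \'etale $G$-schemes over $k$ with finite $\Gamma$-sets.

\subsection{The realization functor over a base}

\begin{Prop}\label{prop:real}
There is a normed functor $r:\SH^G(X)\to\SHt(\rho X)$, for $X\in\Sm^G_k$, extending $U\mapsto\rho U$. It preserves colimits and commutes with $u_\sharp$ for smooth $u$.
\end{Prop}
\begin{proof}
The functor $\rho$ sends smooth maps to submersions. It preserves base change along them, finite coproducts and Weil restriction along $\nm$. So it is a morphism of geometries, and it induces normed functors on pointed and unpointed presheaves.

A Nisnevich cover realizes to a local diffeomorphism. The equivariant sections over the strata lift every point with the same stabilizer, so this is a cover. The functor $\rho$ also preserves the \v Cech nerves of covers, affine bundles, and the quotients $V/(V\smallsetminus0)$. Hence the normed functor on presheaves passes to the localizations in Step 2 of Theorem \ref{thm:norms}, and to the stabilizations by Lemma \ref{lem:inv}. Each component is the colimit-preserving extension, by the uniqueness in that lemma.

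The map $(\rho u)_\sharp r\to ru_\sharp$ is an equivalence on the generators $S^{-V}\otimes\Sigma^\infty_+U$, by the projection formula. So it is an equivalence.
\end{proof}

Over $k$, the functor $r$ is the colimit-preserving symmetric monoidal extension of $U\mapsto\Sigma^\infty_+\Pi\rho U$. For $G=1$ it is therefore the usual Betti realization. We also write $r:\PS(\Sm^G_k)\to\Spc^\Gamma$ for the unstable realization.

\subsection{Comparison of the Thom spectrum functors}

\begin{thm}\label{thm:sheaf}
There is a commutative square of normed functors, with $X$ ranging over $\Span(\Sm^G_k,\mathsf{all},\nm)$,
\[\begin{tikzcd}
\PS(\Sm_X)_{/\SH^\simeq}\ar[r]\ar[d,"M"'] & \PS(\Sm_{\rho X})_{/\SHt^\simeq}\ar[d,"\Msh"]\\
\SH^G(X)\ar[r,"r"'] & \SHt(\rho X).
\end{tikzcd}\]
\end{thm}
\begin{proof}
Theorem \ref{thm:norms} and Proposition \ref{prop:real} give the hypotheses of Proposition \ref{prop:nat}.
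\end{proof}

Let $\SHlc(X)\subseteq\SH^G(X)$ be the preimage of $\Loc(\rho X)$ under $r$.

\begin{thm}\label{thm:main}
The categories $\SHlc(X)$ form a normed subcategory of $\SH$. They are closed under colimits and contain all dualizable objects. There is a commutative square of normed functors, with $T$ ranging over the $G$-schemes whose structure map is in $\nm$,
\[\begin{tikzcd}
\PS(\Sm_T)_{/\SHlc^\simeq}\ar[r,"\widetilde r"]\ar[d,"M"'] & (\Spc^\Gamma_{/\rho T})_{/\uSp^\simeq}\ar[d,"\Mtop"]\\
\SH^G(T)\ar[r,"r"'] & \uSp(\rho T),
\end{tikzcd}\]
in which $\widetilde r$ lifts the unstable realization.
\end{thm}
\begin{proof}
The functor $r$ is normed and preserves colimits. In particular it preserves dualizable objects. So the first two assertions follow from Theorem \ref{thm:loc}. Restrict the square of Theorem \ref{thm:sheaf} to the bases $T$ and to $\SHlc^\simeq$. Its top arrow then lands in $\PS(\Sm_{\rho T})_{/\Loc^\simeq}$. Define $\widetilde r$ as the composite of this arrow with $\Pi$, and apply Proposition \ref{prop:Mtop}.
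\end{proof}

A normed map $\xi':B'\to\Loc^\simeq$ from a small normed presheaf on $\Mfd_\Gamma$ gives a normed algebra $(\Pi B',\xi')$ in the source of $\Mtop$, by Construction \ref{con:alg}. We write $\Mtop(\xi')$ for its image.

\begin{Cor}\label{cor:alg}
Let $B$ and $B'$ be small normed presheaves on $\Sm^G_k$ and $\Mfd_\Gamma$. Let $\xi:B\to\SHlc^\simeq$, $\xi':B'\to\Loc^\simeq$ and $\beta:B\to B'\circ\rho$ be normed maps, with a normed equivalence $\xi'\beta\simeq r\xi$. If $\beta$ induces an equivalence of $\Gamma$-spaces $rB\to\Pi B'$, then $rM(\xi)\simeq\Mtop(\xi')$ as normed algebras.
\end{Cor}
\begin{proof}
The map $\beta$ induces a normed functor $\PS(\Sm_T)_{/B}\to\PS(\Sm_{\rho T})_{/B'}$. The image of the final section maps uniquely to the final section. Applying $\Mtop\circ\Pi\circ\xi'$ and Theorem \ref{thm:main}, we get a map of normed algebras $rM(\xi)\to\Mtop(\xi')$. Over the point, it is induced by $rB\to\Pi B'$, so it is an equivalence. Its other components are pullbacks of this one.
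\end{proof}

\subsection{The realizations of the normed spectra \texorpdfstring{$\MGL$, $\MSL$ and $\MSp$}{MGL, MSL and MSp}}

We first construct the $j$-homomorphism in a form that commutes with realization, including all coherences.

\begin{Construction}\label{con:j}
In either geometry, the groupoids $\Vect(X)$ of vector bundles form a normed presheaf, whose norm $R_p$ is the fiberwise direct sum. Let $\widetilde{\Vect}(X)$ be the space of pairs $(V,\ V_+\to Q)$, where the map of pointed sheaves is equivalent under $V_+$ to the quotient map $V_+\to S^V$. By Step 3 of Theorem \ref{thm:norms}, this is a normed subpresheaf of the presheaf of all pairs $(V,\ V_+\to Q)$.

The quotient map is an epimorphism of sheaves of sets, so it has no nontrivial automorphisms under $V_+$. Hence $\widetilde{\Vect}\to\Vect$ is an equivalence. Sending a pair to the image of $Q$ in $\SH(X)$ thus defines a normed map
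\[j:\Vect\longrightarrow\Pic(\SH),\qquad V\longmapsto S^V.\]
Realization is a normed functor on pointed sheaves and preserves these quotient maps. It therefore induces a normed map between the presheaves $\widetilde{\Vect}$, which gives a normed equivalence $r\circ j\simeq j\circ\rho$.
\end{Construction}

Let $H$ be one of $GL$, $SL$, $Sp$. An \emph{$H$-bundle} is, respectively, a vector bundle, a vector bundle of even rank with trivialized determinant, or a symplectic bundle. On $\Gamma$-manifolds we use real bundles in case $(\R)$ and complex bundles in case $(\C)$. In case $(\C/\R)$ we use Real bundles, on which $\Gamma$ acts semilinearly through $\Gamma\to C_2$. Fiberwise direct sum gives normed presheaves of groupoids $\Vect^H$ and $\Vect^H_{\mathsf{top}}$, and taking points gives a normed map $\Vect^H\to\Vect^H_{\mathsf{top}}\circ\rho$.

Let $\mathsf K^H$ and $\mathsf K^H_{\mathsf{top}}$ be the objectwise group completions. They are normed presheaves, because group completion preserves finite products. The maps $j$ extend uniquely to them, since $\Pic$ is grouplike. The normed Thom spectra of their rank zero parts are, by definition, the following.
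\begin{center}
\begin{tabular}{ccccc}
\toprule
$H$ & motivic & case $(\R)$ & case $(\C)$ & case $(\C/\R)$\\
\midrule
$GL$ & $\MGL_G$ & $\MO_\Gamma$ & $\MU_\Gamma$ & $\MU_{\R,\Gamma}$\\
$SL$ & $\MSL_G$ & $\mathsf{MSO}_\Gamma$ & $\mathsf{MSU}_\Gamma$ & $\mathsf{MSU}_{\R,\Gamma}$\\
$Sp$ & $\MSp_G$ & $\MU_\Gamma$ & $\MSp^{\mathsf{top}}_\Gamma$ & $\MSp_{\R,\Gamma}$\\
\bottomrule
\end{tabular}
\end{center}
The whole group completions give the periodic variants. The topological names refer to the maximal compact structure groups. Reducing to these changes nothing, since the reductions of a bundle are the sections of a bundle with equivariantly contractible fibers. For $G=1$, the motivic column consists of the normed spectra of \cite[\S16]{BH}, and we omit the group from the notation.

\begin{thm}\label{thm:MGL}
In each row of the table, the realization of the motivic spectrum is equivalent to the topological one. These are equivalences of normed $\Gamma$-spectra in cases $(\C)$ and $(\C/\R)$, and of $\mathcal E_\infty$-rings in $\Sp^\Gamma$ in case $(\R)$. The same holds for the periodic variants.
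\end{thm}
\begin{proof}
Invertible objects are dualizable, so $j$ takes locally constant values. By Corollary \ref{cor:alg} and Construction \ref{con:j}, it suffices to show that $r\mathsf K^H\to\Pi\mathsf K^H_{\mathsf{top}}$ is an equivalence. Indeed, this map is compatible with the rank, so it then restricts to an equivalence on the rank zero summands. Both $r$ and $\Pi$ are left adjoints preserving finite products, so they commute with group completion. We are reduced to the map $r\Vect^H_n\to\Pi\Vect^H_{n,\mathsf{top}}$ for bundles of a fixed rank $n$.

Choose representations $V_1\subseteq V_2\subseteq\cdots$ of $G$ such that every representation embeds in one of them. Let $\mathsf{Gr}_m$ be the smooth $G$-scheme of $n$-dimensional subspaces of $V_m$ equipped with an $H$-structure. The tautological bundles give compatible maps
\begin{equation}\label{eq:Gr}
\colim_m\mathsf{Gr}_m\to\Vect^H_n,\qquad\colim_m\rho\mathsf{Gr}_m\to\Vect^H_{n,\mathsf{top}}.
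\end{equation}
It suffices to show that $r$ inverts the first and $\Pi$ inverts the second.

The base change of either map along a bundle $\eta$ is the colimit of the objects of fiberwise injections of $\eta$ into $V_m$, respectively into $\rho V_m$. Colimits of presheaves are universal, and $\rho$ preserves these objects. So both claims follow once we show that
\[\colim_m\Pi\,\mathsf{Inj}(\eta,\rho V_m)\longrightarrow\Pi N\]
is an equivalence for every bundle $\eta$ on a $\Gamma$-manifold $N$. On $K$-fixed points, $\mathsf{Inj}(\eta,\rho V_m)\to N$ is a fiber bundle. Its fiber over $x$ is the space of $K$-equivariant injections $\eta_x\to\rho V_m$, a product of Stiefel manifolds. The connectivity of this fiber tends to infinity, provided that every $K$-representation of the relevant kind embeds in some $\rho V_m$.

To check this, let $V$ be a faithful representation of $G$ and let $K_0=K\cap G(\C)$. Every irreducible complex representation of the compact group $K_0$ occurs in some $(V^{\otimes a}\otimes(V^\vee)^{\otimes b})\otimes_k\C$. This settles case $(\C)$. In the other two cases, first choose a $K_0$-equivariant embedding into some $V_m\otimes_\R\C$. Then take its real and imaginary parts, with respect to complex conjugation in case $(\R)$, and with respect to the action of $K/K_0$ in case $(\C/\R)$ if $K\neq K_0$. Together they give a $K$-equivariant embedding into $\rho(V_m\oplus V_m)$.
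\end{proof}

\section{The exact range of the comparison}\label{s4}

In this section $G=1$. We first show that no comparison with local systems can include all compact objects.

\begin{Prop}\label{prop:counter}
Let $k=\R$ or $\C$. There is no functor $\Theta:(\Sm_k)_{/\SH^{\omega,\simeq}}\to\Spc_{/\Sp^\simeq}$ such that $\Theta(*,\one)\simeq(*,\mathbb S)$ and $\Mtop\circ\Theta\simeq r_k\circ M$.
\end{Prop}
\begin{proof}
Let $u:\mathbb G_m\to\A^1$ be the inclusion and $\epsilon:u_\sharp\one\to\one$ the counit. Define a compact object $E\in\SH(\A^1)$ by the pushout
\[\begin{tikzcd}
u_\sharp\one\ar[r,"2"]\ar[d,"\epsilon"'] & u_\sharp\one\ar[d,"b"]\\
\one\ar[r,"a"'] & E.
\end{tikzcd}\]
The fiber $a_0$ of $a$ at $0$ is an equivalence, and so is the fiber $b_1$ of $b$ at $1$. They define two maps $f_0,f_1:(*,\one)\to(\A^1,E)$ in the slice. We have $a_1=2b_1$, and the points $0$ and $1$ induce homotopic maps $\one\to\Sigma^\infty_+\A^1$. Hence $M(f_0)\simeq2M(f_1)$. The map $c:E\to\one$ with $ca=2$ and $cb=\epsilon$ gives a retraction of $M(f_1)$. So the classes $v_i=r_kM(f_i)\in\pi_0r_kM(\A^1,E)$ satisfy $v_0=2v_1$, and $v_1$ has infinite order.

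Suppose that $\Theta$ exists, and write $\Theta(\A^1,E)=(B,\xi)$. Then $v_i$ is a composite $\mathbb S\simeq\xi(x_i)\to\colim_B\xi$ for some point $x_i\in B$. If $x_0$ and $x_1$ lie in the same component, then $v_0=\pm v_1$. Otherwise $v_0$ and $v_1$ lie in different direct summands, which forces $2v_1=0$. In both cases $v_1$ has finite order, a contradiction.
\end{proof}

For $F\in\SHt(N)$ and $f:N'\to N$, write $\mathsf C(N';F)=\pi_\sharp f^*F$, where $\pi:N'\to *$.

\begin{thm}\label{thm:sharp}
In any of the three cases, the following are equivalent for a subpresheaf $A\subseteq\SH^{\omega,\simeq}$ on $\Sm_k$.
\begin{enumerate}[label=(\roman*)]
\item $A\subseteq\SHlc^\simeq$.
\item There is a functor $\widetilde r:(\Sm_k)_{/A}\to\Spc^\Gamma_{/\uSp^\simeq}$ lifting $X\mapsto\Pi\rho X$, with $\Mtop\circ\widetilde r\simeq r\circ M$.
\end{enumerate}
No multiplicative compatibility is assumed in (ii).
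\end{thm}
\begin{proof}
Theorem \ref{thm:main} shows that (i) implies (ii). Assume (ii), let $E\in A(X)$, and put $F=rE\in\SHt(\rho X)$. By Theorem \ref{thm:loc}, we can write $\widetilde r(X,E)=(\Pi\rho X,L)$ with $L\in\Loc(\rho X)$. The forgetful functor from the slice is a right fibration, so $\widetilde r(Y,f^*E)\simeq(\Pi\rho Y,f^*L)$, naturally in $f:Y\to X$. With Theorem \ref{thm:sheaf}, we obtain an equivalence
\begin{equation}\label{eq:hyp}\mathsf C(\rho Y;F)\simeq\mathsf C(\rho Y;L),\qquad\text{natural in }Y\in(\Sm_k)_{/X}.\end{equation}

For trivial $\Gamma$ we use the following criterion. Suppose that every point has an open neighborhood $B$ such that
\begin{equation}\label{eq:crit}F_y\longrightarrow\mathsf C(B;F)\quad\text{is an equivalence for all }y\in B.\end{equation}
These maps are the fibers of the unit $F|_B\to\pi^*\pi_\sharp(F|_B)$. So $F$ is locally constant, by Lemma \ref{lem:stalk}(iii) and Theorem \ref{thm:loc}.

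\textbf{Step 1:} \emph{Case $(\R)$.} Let $x\in X(\R)$. We may assume that $X$ is closed in $\A^n$. Put $g(z)=\varepsilon^2-|z-x|^2$. For small $\varepsilon$, the set $B=\{g>0\}\subseteq X(\R)$ is contractible. The scheme $Y=\{t^2g=1\}\subseteq X\times\A^1$ is \'etale over $X$, and $Y(\R)=B\amalg B$. For $y\in B$, its two preimages define a map $*\amalg *\to Y$ which is a homotopy equivalence on real points. This map is inverted by the right side of \eqref{eq:hyp}, hence by the left side. There it induces the sum of two copies of the map in \eqref{eq:crit}. So the criterion holds.

\textbf{Step 2:} \emph{Case $(\C)$, with finite coefficients.} For a manifold $N$, the inclusion of open subsets into submersions induces a functor $\Shv(N)\to\Spc(N)$, natural in $N$. It preserves stalks, and so does its right adjoint by Lemma \ref{lem:stalk}(ii). Stalks are conservative on both sides, so this functor is an equivalence. Thus $\SHt(N)$ is naturally the category of ordinary sheaves of spectra.

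Fix a prime $p$. Since $E$ is compact, $F$ lies in the thick subcategory generated by the objects $u_\sharp\one$ for smooth $u:U\to X$. If $u$ has relative dimension $d$, then $u_\sharp\Fp\simeq Ru_!\Fp[2d]$. Hence $F\otimes\Fp$ is a bounded, algebraically constructible complex. So is $L\otimes\Fp$, because it is locally constant and has the same stalks by \eqref{eq:hyp}.

Let $D=R\mathcal Hom(-,\Fp)$, and let $\nu:X(\C)\to X_{\text{\'et}}$ be the morphism of sites. For $Y$ \'etale over $X$, the complex $R\Gamma(Y(\C),D(F\otimes\Fp))$ is the dual of $\mathsf C(Y(\C);F)\otimes\Fp$, and likewise for $L$. So \eqref{eq:hyp} gives
\[R\nu_*D(F\otimes\Fp)\simeq R\nu_*D(L\otimes\Fp).\]
By Artin's comparison theorem, $\nu^*R\nu_*Q\to Q$ is an equivalence for every bounded, algebraically constructible complex $Q$ of $\Fp$-sheaves (\cite[Exp.~XVI, Thm.~4.1]{SGA4}, \cite[\S6.1.2]{BBD}). As $X$ is smooth, $D$ is Verdier duality up to a shift. So it preserves constructibility and satisfies biduality. It follows that $F\otimes\Fp\simeq L\otimes\Fp$, which is locally constant.

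\textbf{Step 3:} \emph{Case $(\C)$, integrally.} Let $B\subseteq X(\C)$ be a contractible semialgebraic open subset. By Step 2, the map in \eqref{eq:crit} is an equivalence on mod $p$ homology for all $p$. Its source and target are finite spectra. Indeed, for a generator $u_\sharp\one$ they are the suspension spectra of the semialgebraic sets $u^{-1}(y)$ and $u^{-1}(B)$, which have finite homotopy type. So the map is an equivalence.

\textbf{Step 4:} \emph{Case $(\C/\R)$.} The proof of Proposition \ref{prop:real}, with fold maps as $\nm$, applies to the two functors $\Mfd_{C_2}\to\Mfd_1$ that forget the action and take fixed points. They induce functors $\mathsf{res}$ and $\Phi$ on $\SHt$, commuting with all $f^*$ and $u_\sharp$. Over a point these are the underlying spectrum and the geometric fixed points, which are jointly conservative. By construction, $\Phi F$ is the real realization of $E$, and $\mathsf{res}\,F$ is the complex realization of $E_\C$.

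Applying $\Phi$ to \eqref{eq:hyp} and using Step 1 shows that $\Phi F$ is locally constant. Next, regard a smooth $\C$-scheme $Y\to X_\C$ as a scheme over $\R$. Then $\rho Y=C_2\times Y(\C)$, so $\mathsf C(\rho Y;F)$ is induced from $\mathsf C(Y(\C);\mathsf{res}\,F)$. Taking categorical fixed points in \eqref{eq:hyp} gives the same natural equivalence for $\mathsf{res}\,F$ and $\mathsf{res}\,L$. By Steps 2 and 3, $\mathsf{res}\,F$ is locally constant.

Finally, let $h:O\times\R\to\rho X$. If $O=C_2$, then $h^*F$ is pulled back from $O$ because $\mathsf{res}\,F$ is locally constant. If $O=*$, every fiber of $h^*F\to\mathsf{pr}^*\mathsf{pr}_\sharp h^*F$ is inverted by both $\mathsf{res}$ and $\Phi$. This map is therefore an equivalence, and $F$ is locally constant.
\end{proof}

\section*{Index of notation}

\begin{center}
\begin{tabular}{lll}
$G$, $\Gamma$, $\rho$ & Reductive group, compact Lie group, functor of points & Introduction\\
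$\nm$, $R_p$, $p_\otimes$ & Maps along which norms exist, Weil restriction, norm & \S1.2\\
$\Sm_X$ & Smooth objects over $X$ in a geometry & \S1.2\\
$\Spc(X)$ & Homotopy invariant sheaves on $\Sm_X$ & \S2.1\\
$\SHt(N)$ & Genuine sheaves of spectra on a $\Gamma$-manifold & \S2.1\\
$M$, $\Msh$ & Colimit functors of $\SH$ and $\SHt$ & \S2.1\\
$\Pi$ & Equivariant homotopy type & \S2.2\\
$\Loc(N)$, $\uSp(B)$ & Locally constant sheaves, parametrized genuine spectra & \S2.2\\
$\Mtop$ & Topological Thom spectrum functor & \S2.3\\
$r$ & Betti realization & \S3.1\\
$\SHlc$ & Motivic spectra with locally constant realization & \S3.2\\
$\SH^{\omega,\simeq}$ & Groupoids of compact motivic spectra & \S4
\end{tabular}
\end{center}

\begin{thebibliography}{HHKWZ}
\bibitem[ABG]{ABG} M.~Ando, A.~Blumberg, D.~Gepner, \emph{Parametrized spectra, multiplicative Thom spectra and the twisted Umkehr map}, Geom. Topol. 22 (2018).
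\bibitem[AP]{AP} K.~Allen, L.~Piessevaux, \emph{Synthetic equivariant spectra for finite abelian groups and motivic homotopy theory}, arXiv:2510.20197.
\bibitem[Ayo]{Ayo} J.~Ayoub, \emph{Note sur les op\'erations de Grothendieck et la r\'ealisation de Betti}, J. Inst. Math. Jussieu 9 (2010).
\bibitem[Bac]{Bac} T.~Bachmann, \emph{Motivic spectral Mackey functors}, arXiv:2205.13926.
\bibitem[Ban]{Ban} J.~Bannwart, \emph{The real and complex Betti realizations of motivic multiplicative Thom spectra}, arXiv:2505.07297.
\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein, P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem[BH]{BH} T.~Bachmann, M.~Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque 425 (2021).
\bibitem[BHo]{BHo} T.~Bachmann, M.~Hopkins, \emph{$\eta$-periodic motivic stable homotopy theory over fields}, arXiv:2005.06778.
\bibitem[BL]{BL} E.~Brink, T.~Lenz, \emph{Global $\infty$-categories and global Thom spectra}, arXiv:2608.28504.
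\bibitem[Cno]{Cno} B.~Cnossen, \emph{Twisted ambidexterity in equivariant homotopy theory: two approaches}, PhD thesis, Universit\"at Bonn.
\bibitem[GGN]{GGN} D.~Gepner, M.~Groth, T.~Nikolaus, \emph{Universality of multiplicative infinite loop space machines}, Algebr. Geom. Topol. 15 (2015).
\bibitem[GM]{GM} D.~Gepner, L.~Meier, \emph{On equivariant topological modular forms}, Compos. Math. 159 (2023).
\bibitem[HA]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.
\bibitem[HHKWZ]{HHKWZ} J.~Hahn, A.~Horev, I.~Klang, D.~Wilson, F.~Zou, \emph{Equivariant nonabelian Poincar\'e duality and equivariant factorization homology of Thom spectra}, arXiv:2006.13348.
\bibitem[HHR]{HHR} M.~Hill, M.~Hopkins, D.~Ravenel, \emph{On the nonexistence of elements of Kervaire invariant one}, Ann. of Math. 184 (2016).
\bibitem[HK\O]{HKO} J.~Heller, A.~Krishna, P.~A.~\O stv\ae r, \emph{Motivic homotopy theory of group scheme actions}, J. Topol. 8 (2015).
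\bibitem[HO]{HO} J.~Heller, K.~Ormsby, \emph{Galois equivariance and stable motivic homotopy theory}, Trans. Amer. Math. Soc. 368 (2016).
\bibitem[Hoy]{Hoy} M.~Hoyois, \emph{The six operations in equivariant motivic homotopy theory}, Adv. Math. 305 (2017).
\bibitem[HTT]{HTT} J.~Lurie, \emph{Higher Topos Theory}, Ann. of Math. Stud. 170, 2009.
\bibitem[Kam]{Kam} A.~Kaminski, \emph{$\mathbb E_\infty$-coherent motivic Chern classes}, arXiv:2611.37627.
\bibitem[NS]{NS} D.~Nardin, J.~Shah, \emph{Parametrized and equivariant higher algebra}, arXiv:2203.00072.
\bibitem[QZ]{QZ} R.~Quinn, Q.~Zhu, \emph{Multiplicative equivariant Thom spectra \& structured Real orientations}, arXiv:2512.15573.
\bibitem[Rob]{Rob} M.~Robalo, \emph{$K$-theory and the bridge from motives to noncommutative motives}, Adv. Math. 269 (2015).
\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck, J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Tome 3, Lecture Notes in Math. 305, 1973.
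\end{thebibliography}

\end{document}
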